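\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Variable Boundary Asymptotics]{Variable Boundary Asymptotics for Non-Symmetric Nonlocal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish higher order boundary regularity for non-symmetric stable operators with smooth kernels in domains of class $C^\beta$, $\beta>1$. The boundary values lose exactly one logarithm in comparison with the symmetric case.
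\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A solution of a nonlocal elliptic equation of order $m\in(0,2)$ which vanishes outside a domain $\Omega$ starts with a fractional power of the distance $d$ to the boundary. We study the subsequent terms, and the regularity of their coefficients, for the local Dirichlet problem
\begin{equation}\label{dir}
Lu=f\ \text{ in }\Omega\cap B_1,\qquad u=0\ \text{ in }B_1\setminus\Omega,\qquad \Omega=\{x_n>g(x')\}.
\end{equation}
Here $g\in C^\beta(\R^{n-1})$, and $\beta>1$ is not an integer. The best understood case is that of a symmetric stable operator, such as the fractional Laplacian, where the exponent is $m/2$. For sufficiently regular kernels and right hand sides, and apart from exceptional values of $\beta$, Abatangelo and Ros-Oton \cite{AR} proved that $u/d^{m/2}$ is of class $C^{\beta-1}$ up to the boundary. They also proved that the quotient of two solutions is of class $C^\beta$ when the denominator is comparable to $d^{m/2}$.

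Without symmetry the symbol $a(\xi)$ of $L$ is complex, and the exponent at the boundary point $(y,g(y))$ is
\begin{equation}\label{gam}
\gamma(y)=\frac m2+\frac1\pi\arg a(-\nabla g(y),1).
\end{equation}
It moves with the normal and is itself only of class $C^{\beta-1}$. Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} obtained the first term of the asymptotics in $C^{1,\alpha}$ domains. Fern\'andez-Real and Ros-Oton ask in \cite[Open question 2.4]{FR} for a higher order theory which extends \cite{AR} to non-symmetric operators. We answer this question for kernels which are positive and smooth off the origin. We prove that
\begin{equation}\label{iexp}
u(y,g(y)+t)=\sum_{0\le j<\beta-1}\ \sum_{l=0}^{2j}c_{jl}(y)\,t^{\gamma(y)+j}\log^lt+O(t^{\gamma(y)+\beta-1})
\end{equation}
with $c_{jl}\in C^{\beta-1-j-\varepsilon}$ for all small $\varepsilon>0$. For the leading coefficient $c=c_{00}$, and for the boundary value $\kappa$ of the quotient of two solutions, we find the exact regularity. Let $T_{y_0}$ denote the Taylor polynomial at $y_0$ and let $r=|y-y_0|$. Modulo polynomials in $y$ we have
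\begin{align}
c(y)&\equiv c(y_0)\,(\gamma-T_{y_0}\gamma)(y)\,\log\tfrac1r+O(r^{\beta-1}),\label{ic}\\
\kappa(y)&\equiv-(\nabla\kappa\cdot\nabla_{\xi'}\gamma)(y_0)\,(g-T_{y_0}g)(y)\,\log\tfrac1r+O(r^{\beta}),\label{ik}
\end{align}
where $\nabla_{\xi'}\gamma$ is the derivative of the exponent with respect to the conormal. The logarithmic terms vanish in the symmetric case. For every non-symmetric stable operator in our class they occur in suitable domains, so that both theorems of \cite{AR} fail even for the boundary values. The positive results hold more generally for operators with variable coefficients and lower order terms.

For $C^\infty$ boundaries, expansions with variable exponents and logarithms are known from the Wiener--Hopf method, see Eskin \cite{Es}, Bennish \cite{Be}, and Chkadua and Duduchava \cite{CD}. What is new in \eqref{iexp} is the finite smoothness of the boundary, with no loss in the remainder. Operators with a transmission property were treated by Grubb \cite{Gr}, and on nonsmooth domains by Abels and Grubb \cite{AG}. Kukuljan \cite{Ku} proved expansions and tangential regularity of quotients for symmetric operators of irrational order $m>1$ with a drift. In these three papers the leading exponent is constant.

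Our starting point is the description of variable and branching asymptotics by smooth families of analytic functionals, developed by Schulze and Volpato \cite{SV} for manifolds with edge and going back to Rempel and Schulze \cite{RS}. A singular function is written as an integral of $x_n^z$ over a fixed contour, and the exponent enters only as a moving pole of the density. We can then apply $L$, divide by its conormal symbol, and take Taylor polynomials in $x'$ without following the poles or their multiplicities. This gives, uniformly at all boundary points, finite-dimensional spaces of exact singular solutions in an osculating smooth domain.

We compare $u$ with these spaces by a blow-up argument of the type used in \cite{RoS} and \cite{AR}, with equations understood modulo polynomials as in \cite{DSV}. To see the logarithms in \eqref{ic} and \eqref{ik}, this comparison must be free of any loss. We achieve that by placing the weight exactly on the neighbouring zero $\gamma-1$ of the conormal symbol, which in the symmetric case is the exponent of the large solutions of \cite{Ab}.

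Section 1.1 introduces the operators and their conormal symbols. The singular functions are constructed in Section 1.2, and their behaviour under dilations is the subject of Section 1.3. Section 2.1 contains a barrier estimate and a Liouville theorem, from which Section 2.2 derives the asymptotics at a single boundary point. Formulas \eqref{iexp} and \eqref{ic} are proved in Section 2.3 (Theorem \ref{main1}), formula \eqref{ik} in Section 2.4 (Theorem \ref{main2}), and their optimality in Section 2.5 (Theorem \ref{main3}).

\section{Singular functions with variable asymptotics}

\subsection{Operators and examples}

Let $n\ge2$, $0<m<2$, $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$ and $\N=\{0,1,\dots\}$. We fix a set $S\subset[0,\infty)$ which contains $\N$, is closed under addition, and has finitely many elements in each bounded interval. For stable operators $S=\N$.

\begin{defn}\label{adm}
An operator $L=\Op(a)$ is called \emph{admissible} if it has the following properties.
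\begin{itemize}
\item[(i)] The symbol belongs to $S^m_{1,0}(\R^n\times\R^n)$ and $a\sim\sum_{\sigma\in S}a_\sigma$, where $a_\sigma$ is homogeneous of degree $m-\sigma$ in $\xi\neq0$. All symbol estimates are uniform in $x$.
\item[(ii)] $L$ is real, and its Schwartz kernel satisfies $\K(x,y)\le0$ for $x\ne y$.
\item[(iii)] We have $a_0=Ae^{i\pi(\gamma-m/2)}$ with real functions $A(x,\xi)$ and $\gamma(x,\xi)$. With $\gamma^*:=m-\gamma$, the functions $A,\gamma,\gamma^*,1-\gamma,1-\gamma^*$ have a positive lower bound for $|\xi|=1$.
\end{itemize}
A family of such operators is \emph{bounded} if the constants in (i), including those of the expansion, and in (iii) can be chosen uniformly.
\end{defn}

All constants below are uniform on bounded families. Admissibility and boundedness are preserved by changes of variables which, together with their inverses, have bounded derivatives of every positive order, cf. \cite{Kg}. Since $L$ is real, $\gamma(x,-\xi)=\gamma^*(x,\xi)$.

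The main example is the stable operator
\begin{equation}\label{stable}
Lu(x)=\mathrm{p.v.}\!\int\big(u(x)-u(x+y)+1_{\{m>1\}}\,y\cdot\nabla u(x)\big)K(y)\,dy+1_{\{m=1\}}\,b\cdot\nabla u(x).
\end{equation}
Here $b\in\R^n$, and $K>0$ is smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $-n-m$. For $m=1$ one requires $\int_{|y|=1}yK(y)=0$. For $m\ne1$ the symbol is a positive multiple of
\[
\int_{|y|=1}|y\cdot\xi|^m\Big(1-i\tan\frac{\pi m}2\,\operatorname{sgn}(y\cdot\xi)\Big)K(y)\,dS(y),
\]
and for $m=1$ it has positive real part. In both cases $|\arg a|<\frac\pi2\min\{m,2-m\}$, which is condition (iii). If we cut off the Schwartz kernel away from the diagonal, we obtain an admissible operator. The removed part maps bounded functions to smooth functions with bounded derivatives, and in \eqref{dir} it can be absorbed into $f$. In the same sense $(-\Delta)^s+b(x)\cdot\nabla+c(x)$ is admissible for every $s\in[1/2,1)$ and $b,c\in C_b^\infty$, with $S$ generated by $1$ and $2s-1$.

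We recall how $L$ acts on distributions conormal to $\{x_n=0\}$, see \cite[Section 18.2]{Ho}. Let $b(x',\tau)$ be a symbol in $\tau\in\R$ with compact support in $x'$, and put $I(b)=(2\pi)^{-1}\int e^{ix_n\tau}b\,d\tau$. Then $LI(b)=I(\tilde b)$ modulo $C^\infty$, where
\begin{equation}\label{conormal}
\tilde b\sim\sum_{\alpha',l}\frac{(i\partial_\tau)^l}{\alpha'!\,l!}\Big[(\partial_{x_n}^l\partial_{\xi'}^{\alpha'}a)\big((x',0),\tau e_n\big)\,D_{x'}^{\alpha'}b\Big].
\end{equation}

Let $\chi_+^z(t)=t_+^z/\Gamma(z+1)$. This entire family of distributions has the Fourier transform $(i\tau)^{-z-1}$ for $\tau\ne0$; all powers are principal values. Fix $\omega\in C_0^\infty(\R)$ with $\omega=1$ on $[-1,1]$. For $I(b)=\varphi(x')\omega(x_n)\chi_+^z(x_n)$, formula \eqref{conormal} takes the form
\begin{equation}\label{Ppm}
\tilde b\sim\sum_{\sigma\in S}\big(P_\sigma^\pm(z)\varphi\big)(x')\,(-i\tau)^{m-z-\sigma-1}\qquad\text{as }\tau\to\pm\infty .
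\end{equation}
Here $P^\pm_\sigma(z)$ is a differential operator in $x'$ of order at most $\sigma$, entire in $z$. Its derivatives of order exactly $\sigma$ come only from $a_0$ and $l=0$. We set
\[
P_\sigma(z):=\frac1{2i}\big(P_\sigma^+(z)-P_\sigma^-(z)\big),
\]
which is a real operator for real $z$.

In the rest of Section 1 we write $A(x')$ and $\gamma(x')$ for the values at $((x',0),e_n)$, and $\gamma_0:=\gamma(0)$. Since $a_0((x',0),\tau e_n)=A(i\tau)^\gamma(-i\tau)^{\gamma^*}$, we have $P_0^\pm(z)=-Ae^{\pm i\pi(\gamma-z)}$. Thus the conormal symbol is
\begin{equation}\label{P0}
P_0(z)=A(x')\sin\pi\big(z-\gamma(x')\big).
\end{equation}
Similarly, the coefficient of $\partial_{x_j}$ in $P_1^\pm(z)$ is $(\pi A\,\partial_{\xi_j}\gamma\mp i\partial_{\xi_j}A)e^{\pm i\pi(\gamma-z-3/2)}$. At $z=\gamma(x')$ the first order part of $P_1(z)$ is therefore
\begin{equation}\label{P1}
\pi A\,\nabla_{\xi'}\gamma\cdot\nabla_{x'} .
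\end{equation}

\subsection{Analytic functionals carried by the exponent}

From now on we fix non-integers $\beta>1$ and $\theta>0$, which will be the H\"older exponents of the boundary and of the right hand side, and an integer $N>\beta+\theta+1$. We choose $0<\delta\le\min\{1/2,1/(\beta-1)\}$ such that distinct points of $S\cap[0,N+2]$ have distance at least $\delta$. Let $\psi\in C_0^\infty(\R^{n-1})$ be equal to $1$ on the unit ball.

For $\alpha=(\alpha',\alpha_n)\in\N^n$ with $|\alpha|\le N$ we define functions $f_\sigma(x',z)$ for $\sigma\in S$, $\sigma\le N+2$. We put $f_\sigma=0$ for $\sigma<\alpha_n$ and
\[
f_{\alpha_n}(x',z)=\frac{\psi(x')\,(x')^{\alpha'}}{z-\gamma(x')} .
\]
For $\sigma>\alpha_n$ we put
\begin{equation}\label{rec}
f_\sigma=-P_0(z+\sigma)^{-1}\sum_{\sigma'+\sigma''=\sigma,\ \sigma'>0}P_{\sigma'}(z+\sigma'')f_{\sigma''}.
\end{equation}
These functions are meromorphic in $z$. They define analytic functionals
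\begin{equation}\label{zeta}
\langle\zeta_\sigma(x'),h\rangle:=\operatorname*{Res}_{z=\gamma(x')}f_\sigma(x',z)h(z)=\frac1{2\pi i}\int_{\mathcal C}f_\sigma(x',z)h(z)\,dz .
\end{equation}
Near a given point $x_0'$ we may take the fixed circle $\mathcal C=\{|z-\gamma(x_0')|=\varepsilon\}$, for any $\varepsilon<\min\{\delta/4,\inf\gamma\}$. Indeed, as long as $|\gamma(x')-\gamma(x_0')|\le\varepsilon/2$, the functions $P_0(z+\sigma)$ have no zero on or inside $\mathcal C$ other than possibly $\gamma(x')$. On $\mathcal C$ the $f_\sigma$ are smooth in $x'$.

\begin{defn}
The \emph{singular function} of index $\alpha$ is
\[
V_\alpha(x):=\omega(x_n)\sum_{\sigma\in S,\ \sigma\le N+2}\big\langle\zeta_\sigma(x'),\chi_+^{z+\sigma}(x_n)\big\rangle .
\]
\end{defn}

\begin{prop}\label{sing}
The function $V_\alpha$ is real, continuous, compactly supported, and zero for $x_n\le0$. For $0<x_n\le1$ it has the form
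\begin{equation}\label{Vform}
V_\alpha=\sum_{\sigma\le N+2}\ \sum_{l\le2\sigma}v_{\sigma l}(x')\,x_n^{\gamma(x')+\sigma}\log^lx_n,\qquad v_{\sigma l}\in C_0^\infty(\R^{n-1}).
\end{equation}
In $\R^n_+$ the distribution $LV_\alpha$ agrees with a function in $C^N(\R^n)$.
\end{prop}

\begin{proof}
A derivative in $x'$ raises the order of the pole at $\gamma(x')$ by at most one. The division in \eqref{rec} raises it by one if $\sigma\in\N$ and otherwise leaves it unchanged. By induction the order of the pole of $f_\sigma$ is at most $1+2\lfloor\sigma\rfloor$, and its Laurent coefficients are real and smooth in $x'$. This gives \eqref{Vform}.

Since $L$ is pseudo-local, we may compute $LV_\alpha$ near a given $x_0'$ by applying \eqref{Ppm} under the integral over $\mathcal C$. For $\sigma\le N+2$ we obtain the amplitudes
\[
\frac1{2\pi i}\int_{\mathcal C}g_\sigma^\pm(x',z)(-i\tau)^{m-z-\sigma-1}dz,\qquad g_\sigma^\pm=\sum_{\sigma'+\sigma''=\sigma}P^\pm_{\sigma'}(z+\sigma'')f_{\sigma''} .
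\]
The remaining amplitude has order less than $-N-1$ and contributes a function of class $C^N$.

By \eqref{rec} we have $g_\sigma^+=g_\sigma^-$ for $\sigma\ne\alpha_n$. For $\sigma=\alpha_n$ the difference is holomorphic inside $\mathcal C$, by \eqref{P0}. Hence we may use $g_\sigma^+$ for both signs of $\tau$. For $\tau\ne0$ the amplitude is then the Fourier transform of
\begin{equation}\label{left}
\frac1{2\pi i}\int_{\mathcal C}g_\sigma^+(x',z)\,\chi_+^{z+\sigma-m}(-x_n)\,dz ,
\end{equation}
which vanishes in $\R^n_+$. Frequencies in a bounded interval contribute a smooth function.
\end{proof}

\begin{rem}
The multiplicities depend on $x'$. For $S=\N$, $\alpha=0$ and $|x'|<1$, it follows from \eqref{P1} that the coefficient of $(z-\gamma(x'))^{-3}$ in $f_1$ is $\nabla_{\xi'}\gamma\cdot\nabla_{x'}\gamma$. The term $x_n^{\gamma+1}\log^2x_n$ is present exactly where this product is not zero.
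\end{rem}

\subsection{Homogeneous parts}

Let $L_0:=a_0(0,D)$. For $\varphi\in\mathcal S(\R^n)$ and a multi-index $\nu$, the transpose satisfies $L_0^t\partial^\nu\varphi=O(\langle x\rangle^{-n-m-|\nu|})$. Suppose that $\int_{B_R}|u|$ grows at most polynomially in $R$. We say that $u$ is a \emph{half-space solution} if $u=0$ for $x_n\le0$ and
\[
\int u\,L_0^t\partial^\nu\varphi\,dx=0\qquad\text{for all }\varphi\in C_0^\infty(\R_+^n)\text{ and all sufficiently large }|\nu| .
\]

Let $\mathcal P_k$ be the span of the functions $(x')^{\alpha'}(x_n)_+^{\gamma_0+j}\log^lx_n$ with $|\alpha'|+j=k$ and $0\le l\le j$. This space is invariant under dilations.

\begin{lem}\label{hom}
For every $\alpha\in\N^n$ there is a half-space solution $Q_\alpha\in\mathcal P_{|\alpha|}$, depending only on $a_0(0,\cdot)$ and continuously on it, with the following properties.
\begin{itemize}
\item[(i)] $Q_\alpha-(x')^{\alpha'}\chi_+^{\gamma_0+\alpha_n}(x_n)$ has degree less than $|\alpha'|$ in $x'$.
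\item[(ii)] If $|\alpha|\le N$ and $\varepsilon>0$, then for small $x\in\R^n_+$
\[
|V_\alpha-Q_\alpha|+x_n|\partial_n(V_\alpha-Q_\alpha)|\le C_\varepsilon|x|^{|\alpha|+\delta}x_n^{\gamma_0-\varepsilon}.
\]
\item[(iii)] For $j<n$,
\[
Q_{e_j}=x_j\chi_+^{\gamma_0}(x_n)+\big(\partial_{\xi_j}\gamma(0,e_n)\log x_n+\mathrm{const}\big)\chi_+^{\gamma_0+1}(x_n).
\]
\end{itemize}
\end{lem}

\begin{proof}
Take the circle $\mathcal C$ of radius $\varepsilon$ about $\gamma_0$. Since $P_{\sigma'}$ has order at most $\sigma'$, induction shows that for $z\in\mathcal C$ the function $f_\sigma$ vanishes at $x'=0$ to order at least $|\alpha|-\sigma$. For integers $\sigma\le|\alpha|$ let $f^0_\sigma$ be its homogeneous Taylor part of degree $|\alpha|-\sigma$. For all other $\sigma$ let $f_\sigma^0=0$. We define
\[
Q_\alpha=\sum_\sigma\frac1{2\pi i}\int_{\mathcal C}f^0_\sigma(x',z)\chi_+^{z+\sigma}(x_n)\,dz .
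\]

Taking the parts of degree $|\alpha|-\sigma$ in \eqref{rec} retains only the derivatives of order exactly $\sigma'$ in $P_{\sigma'}$, with coefficients frozen at $0$. Thus the $f_\sigma^0$ satisfy the recursion \eqref{rec} for the operator $L_0$. In particular they do not depend on $N$, so $Q_\alpha$ is defined for all $\alpha$. The pole now stays at $\gamma_0$ and has order at most $1+\sigma-\alpha_n$. This proves $Q_\alpha\in\mathcal P_{|\alpha|}$, the continuous dependence, and (i). For $\alpha=e_j$, formulas \eqref{P0} and \eqref{P1} show that $f_1^0$ has the leading term $\partial_{\xi_j}\gamma\,(z-\gamma_0)^{-2}$, which gives (iii).

On $\mathcal C$ we have $f_\sigma-f_\sigma^0=O(|x'|^j)$ for some $j\in\N$ with $j+\sigma>|\alpha|$. As $j+\sigma\in S$, it follows that $j+\sigma\ge|\alpha|+\delta$. Estimating the contour integrals gives (ii).

The Fourier transform $\hat Q_\alpha$ is supported on the axis $\xi'=0$. Since the $f^0_\sigma$ are polynomials in $x'$, Leibniz' rule shows that off the origin the product $a_0(0,\xi)\hat Q_\alpha$ is given exactly by the finitely many terms of \eqref{Ppm} for $L_0$. As in the preceding proof, it agrees there with the Fourier transform of a sum of distributions of the form \eqref{left}. Hence for large $|\nu|$ the tempered distribution $\partial^\nu L_0Q_\alpha$ is a polynomial in $\R^n_+$. Further derivatives annihilate it.
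\end{proof}

For $0<r\le1$ we introduce the weight and the norm
\begin{equation}\label{norm}
d_r(x):=\frac{|x_n|+r^\beta}{r},\qquad\|v\|_r:=\sup_{B_r}d_r^{\,1-\gamma_0}|v| .
\end{equation}
Note that $\|v\|_r\le C\|v\|_{r'}$ for $r\le r'\le2r$.

\begin{lem}\label{fin}
Let $k\le N$, $V=\sum_{|\alpha|\le k}c_\alpha V_\alpha$, $Q=\sum_{|\alpha|\le k}c_\alpha Q_\alpha$, and $[V]_r:=\sup_{B_r}|Q|$. For $\varepsilon>0$ and $r\le1\le R$ we have
\begin{equation}\label{dil}
|c_\alpha|\le C_\varepsilon r^{-\gamma_0-|\alpha|-\varepsilon}[V]_r,\qquad[V]_{Rr}\le C_\varepsilon R^{\gamma_0+k+\varepsilon}[V]_r .
\end{equation}
For small $r$ the quantities $\|V\|_r$ and $[V]_r$ are comparable, and in $B_{4r}$
\begin{equation}\label{VQ}
|V|\le C[V]_r\,d_r^{\gamma_0},\qquad|V-Q|\le Cr^{\delta/2}[V]_r\,d_r^{\gamma_0}.
\end{equation}
\end{lem}

\begin{proof}
The projections of $\mathcal P_0\oplus\dots\oplus\mathcal P_k$ onto the summands commute with dilations. On $\mathcal P_j$ the dilation by $R\ge1$ has norm at most $CR^{\gamma_0+j}(1+\log R)^j$. By Lemma \ref{hom}(i), the coefficients $c_\alpha$ with $|\alpha|=j$ are recovered from the component in $\mathcal P_j$ by a triangular system. This proves \eqref{dil}.

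Since $d_r\ge r^{\beta-1}$, Lemma \ref{hom}(ii) and \eqref{dil} give $|V-Q|\le Cr^{\delta-(\beta+1)\varepsilon}[V]_rd_r^{\gamma_0}$. Moreover $|Q|\le C[V]_rd_r^{\gamma_0}$, because the power $x_n^{\gamma_0}$ carries no logarithm in $\mathcal P_j$. This proves \eqref{VQ} and $\|V\|_r\le C[V]_r$. Finally, by the equivalence of norms in finite dimensions, $[V]_r$ is controlled by the supremum of $|Q|$ on $B_r\cap\{x_n>r/2\}$. Together with \eqref{VQ} this gives $[V]_r\le C\|V\|_r$ for small $r$.
\end{proof}

\section{Boundary asymptotics of solutions}

\subsection{Weighted estimates and half-space solutions}

For $0<r\le1$ let $L_r$ be the operator with symbol $r^ma(rx,\xi/r)$, so that $L_r(v(r\,\cdot))=r^m(Lv)(r\,\cdot)$. As $r\to0$ the symbol tends to that of $L_0$. The following standard facts hold uniformly for $0\le r\le1$.

\begin{itemize}
\item[(a)] The kernel of $L_r$ satisfies $\K_r\le0$ and $|\partial_x^\nu\K_r(x,y)|\le C_\nu|x-y|^{-n-m-|\nu|}$ for $x\ne y$.
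\item[(b)] After excision of $|\xi|\le1$ the symbols form a bounded, uniformly elliptic set as in Definition \ref{adm}(i), with principal parts $a_0(rx,\xi)$. The excised parts have kernels bounded in $C_b^\infty$.
\item[(c)] There is a $J\ge1$ such that, for $v\in L^1$ supported in $B_4$ and $B_\rho(x)\subset B_2$,
\[
\|v\|_{C^{m/2}(B_{\rho/2}(x))}\le C\rho^{-J}\big(\|v\|_{L^1}+\|L_rv\|_{L^\infty(B_\rho(x))}\big).
\]
Where $L_rv$ is of class $C^\theta$, the function $v$ is of class $C^\mu$ for all $\mu<m+\theta$, with the corresponding interior estimate.
\item[(d)] Let $v\le0$ be integrable with compact support. If $v(x)=0$ and $v$ is of class $C^\mu$ near $x$ for some $\mu>m$, then $L_rv(x)\ge0$.
\end{itemize}
Here (c) follows from (b) by a parametrix. For (d), note that $v$ vanishes at $x$ to an order greater than $m$, since $x$ is a maximum point and $m<2$. Hence $L_rv(x)=\int\K_r(x,y)v(y)\,dy$.

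Fix $\phi\in C_0^\infty(B_4)$ with $0\le\phi\le1$ and $\phi=1$ on $B_3$. Suppose that for some $j\in\N$
\begin{equation}\label{tail}
\int|v|\,\langle x\rangle^{-n-m-j}dx\le1 .
\end{equation}
Then $L_rv$ is defined in $B_2$, modulo polynomials of degree less than $j$, as $L_r(\phi v)+E$. Here $E$ is the integral of $(1-\phi)v$ against $\K_r(x,y)$ minus its Taylor polynomial of degree $j-1$ at $x=0$. By (a), every derivative of $E$ is bounded in $B_2$.

\begin{lem}\label{loc}
Assume \eqref{tail}, and let $G$ be open with $B_{1/2}(e_n)\subset G\subset B_2$. Suppose that $L_rv=h$ in $G$ modulo polynomials of degree less than $j$, where $|h|\le1$. Then $L_r(\phi v)-h$ is smooth in $G$, and it is bounded there, together with each derivative, independently of $v$ and $r$.
\end{lem}

\begin{proof}
In $G$ we have $L_r(\phi v)=h-E+P$ with a polynomial $P$ of degree less than $j$. Since $\phi v$ is bounded in $L^1$, pairing with finitely many test functions in $B_{1/2}(e_n)$ bounds the coefficients of $P$.
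\end{proof}

From now on $p:=\gamma_0-1\in(-1,0)$.

\begin{lem}\label{bar}
There are $r_0,C>0$ with the following property. Let $0\le r\le r_0$, $0<\eta\le1$, $\rho>0$, $\rho\ge r^{\beta-1}$, and $t=x_n+b$ with $0\le b\le1$. Let $v$ be supported in $B_4$, zero for $t\le0$, and continuous with $|v|\le t^p$ for $t>0$. Assume that $|v|\le\eta t^p$ in $B_2\cap\{0<t\le\rho\}$. Assume also that in $B_2\cap\{t>\rho\}$ the function $v$ is locally of class $C^\mu$ for some $\mu>m$ and $|L_rv|\le1$. Then
\[
|v|\le(\eta+Ct^\delta)\,t^p\qquad\text{in }B_1\cap\{t>0\}.
\]
\end{lem}

\begin{proof}
Let $q\in\{p,p+\delta\}$, so that $q+\delta\le\gamma_0<m$, and let $\varphi\in C_0^\infty(\R^n)$. We apply (b) and the leading term of \eqref{conormal} on the hyperplane $t=0$. For $0<t\le1$ this gives
\begin{equation}\label{power}
L_r(\varphi t_+^q)=\frac A\pi\,\Gamma(q+1)\Gamma(m-q)\sin\pi(\gamma-q)\,\varphi(x',-b)\,t^{q-m}+O(t^{q-m+\delta}),
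\end{equation}
where $A$ and $\gamma$ are taken at $((rx',-rb),e_n)$. Indeed, the first term is the inverse Fourier transform of $A\Gamma(q+1)\varphi\,(i\tau)^{\gamma-q-1}(-i\tau)^{\gamma^*}$, and the remaining amplitude has order $m-q-1-\delta>-1$.

Let $x\in B_2$. For $q=p+\delta$ and small $r_0$, the sine in \eqref{power} has a positive lower bound. For $q=p$ it is $O(r)$, and hence $O(t^\delta)$ when $r^{\beta-1}\le t\le1$.

Choose non-negative $\varphi_0,\varphi_1\in C_0^\infty(\R^n)$ with $\varphi_0=1$ on $B_4$, $\varphi_1=0$ on $B_1$, and $\varphi_1=1$ on $B_4\setminus B_{3/2}$. Put
\[
W=(\eta\varphi_0+\varphi_1)\,t_+^p+C_1\varphi_0\,t_+^{p+\delta}.
\]
If we first choose $t_0$ small and then $C_1\ge t_0^{-\delta}$ large, we obtain
\[
L_rW\ge(cC_1-C)\,t^{p+\delta-m}>1\qquad\text{in }D:=B_{3/2}\cap\{\rho<t<t_0\}.
\]
Outside $D$ we have $v\le W$. Suppose that $\Lambda=\max_{\overline D}v/W>1$. Then $v-\Lambda W\le0$ vanishes at a point of $D$, and (d) gives $L_rv\ge\Lambda L_rW>1$ there, a contradiction. Thus $v\le W$, and the same argument applies to $-v$.
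\end{proof}

\begin{thm}\label{liou}
Let $u$ be a half-space solution which is continuous in $\R^n_+$. Assume that $x_n^{-p}u\to0$ locally uniformly as $x_n\searrow0$, and that $x_n^{-p}|u|\le CR^\ell$ in $B_R\cap\R^n_+$ for all $R\ge1$. Then $u$ is a linear combination of the $Q_\alpha$ with $|\alpha|\le\ell-1$.
\end{thm}

\begin{proof}
If $\ell<0$, then $u=0$. Otherwise we put $u_R=R^{-p-\ell}u(R\,\cdot)$ and apply Lemma \ref{loc} with $r=0$, $h=0$ and large $j$. By (c), $u$ is smooth in $\R^n_+$. Lemma \ref{bar} with $r=b=0$ applies to a fixed multiple of $\phi u_R$ for every $\eta>0$. Hence $|u_R|\le Cx_n^{p+\delta}$ in $B_1\cap\R^n_+$.

Let $e$ be a vector with $|e|\le1$ and $e\cdot e_n=0$. Together with (c) we obtain, in $B_{1/2}\cap\R^n_+$ and for $R\ge2$,
\[
|u_R(x+e/R)-u_R(x)|\le Cx_n^p\min\{x_n^\delta,\,x_n^{-J}R^{-m/2}\}\le CR^{-\delta'}x_n^p ,
\]
where $\delta'=m\delta/(2\delta+2J)$. Thus $u(\cdot+e)-u$ satisfies the hypotheses with $\ell-\delta'$ in place of $\ell$. After finitely many steps all tangential differences vanish, so $u$ is a polynomial in $x'$.

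Let $w(x_n)$ be the coefficient of a monomial $(x')^{\alpha'}$ of top degree. It is a multiple of an iterated difference of $u$ and therefore satisfies the hypotheses as well. Integration in $x'$ shows that, for large $j$, there is a tempered distribution $U$ on $\R$ with support in $(-\infty,0]$ such that
\[
A(0)\,(i\tau)^{\gamma_0+j}\,\hat w(\tau)=(-i\tau)^{\gamma_0-m}\,\hat U(\tau)\qquad\text{on }\R\setminus\{0\}.
\]
The left side extends holomorphically to $\operatorname{Im}\tau<0$ and the right side to $\operatorname{Im}\tau>0$. Together they define a holomorphic function on $\C\setminus\{0\}$ which is bounded by a power of $2+|\tau|+|\operatorname{Im}\tau|^{-1}$. Such a function has at most poles at $0$ and $\infty$, so it is a Laurent polynomial. Hence $w$ is a finite combination of the $\chi_+^{\gamma_0+k}$, $k\in\Z$. Since $\gamma_0\notin\Z$ and $w=o(x_n^{\gamma_0-1})$, only $k\ge0$ occur.

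By Lemma \ref{hom}(i), we can lower the degree of $u$ in $x'$ by subtracting a combination of the $Q_{(\alpha',k)}$. By induction $u$ is a finite combination of the $Q_\alpha$. The growth condition excludes $|\alpha|>\ell-1$.
\end{proof}

In particular, the span of the $Q_\alpha$ with $|\alpha|\le k$ is invariant under dilations.

\subsection{Asymptotics at a boundary point}

In the next theorem the equation is required only above a layer of thickness comparable to $|x|^\beta$ around $\{x_n=0\}$.

\begin{thm}\label{point}
Let $M\ge1$, $0<r_1\le1$, $0<\lambda<N$, $\lambda\le m+\theta$ and $\lambda-\gamma_0\notin\Z$. Let $v$ be measurable on $\R^n$ with $|v|\le1$ and continuous in $B_{r_1}$, and let $\|h\|_{C^\theta(B_{r_1})}\le1$. Assume that for all $r\le r_1$:
\begin{itemize}
\item[(i)] $Lv=h$ in $B_r\cap\{x_n>Mr^\beta\}$, and $v=0$ in $B_r\cap\{x_n\le-Mr^\beta\}$;
\item[(ii)] $|v|\le r^{\lambda+(\beta-1)p}$ in $B_r\cap\{x_n\le Mr^\beta\}$;
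\item[(iii)] $\|v\|_r\le r^{\lambda-\beta+1}$.
\end{itemize}
Then there is a $V=\sum_{|\alpha|<\lambda-\gamma_0}c_\alpha V_\alpha$ with $|c_\alpha|\le C$ such that, for $r\le r_0$ and $0<\mu<m+\theta$,
\begin{equation}\label{pointest}
\|v-V\|_r\le Cr^\lambda,\qquad\|(v-V)(r\,\cdot)\|_{C^\mu(B_{1/4}(e_n))}\le C_\mu r^\lambda .
\end{equation}
The constants are uniform when $L$ varies in a bounded family and the distance of $\lambda-\gamma_0$ from $\Z$ is bounded below.
\end{thm}

\begin{proof}
Let $k$ be the largest integer less than $\lambda-\gamma_0$. Let $\mathcal V$ be the span of the $V_\alpha$ with $|\alpha|\le k$, which is $\{0\}$ if $k<0$. Fix a small $r_0$. For each radius $s=2^{-j}r_0$ let $V^s\in\mathcal V$ minimise $\|v-V\|_s$, and denote the minimum by $e(s)$. We claim that
\begin{equation}\label{claim}
e(s)\le Cs^\lambda .
\end{equation}

If this fails, there is a sequence of data $(L,\lambda,v,h)$ and of dyadic radii $r$ such that
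\[
\Theta:=r^{-\lambda}e(r)\to\infty,\qquad e(s)\le\Theta s^\lambda\quad\text{for }r\le s\le r_0 .
\]
We suppress the index of the sequence. Since $e$ is bounded, $r\to0$. We may assume that $k$ is constant, that $\lambda$ converges, and that $a_0(0,\cdot)$ converges in $C^\infty$ on the unit sphere. The limit is the principal symbol of an admissible operator, obtained by cutting off its kernel, so Theorem \ref{liou} applies to it.

\emph{Growth at large scales.} By Lemma \ref{fin} we have $[V^{2s}-V^s]_s\le C\Theta s^\lambda$ for $r\le s<r_0$. We use \eqref{dil} with $\gamma_0+k+\varepsilon<\lambda$ and sum a geometric series. This gives $\|v-V^r\|_s\le C\Theta s^\lambda$ for $r\le s\le r_0$. For $s=r_0$ it shows that the coefficients of $V^r$ are $O(\Theta)$. Put
\[
w(x):=\frac{(v-V^r)(rx)}{\Theta r^\lambda},\qquad d(x):=|x_n|+r^{\beta-1}=d_r(rx).
\]
Then
\begin{equation}\label{growth}
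|w|\le C\langle x\rangle^{\lambda-p}d^{\,p}\qquad\text{in }\R^n .
\end{equation}
For $|x|\ge r_0/r$ this follows from $|w|\le Cr^{-\lambda}$.

\emph{The equation.} We subtract Taylor polynomials from $h$ and from the $C^N$ function which represents $LV^r$ by Proposition \ref{sing}. For fixed $R$ we obtain $L_rw=\tilde h$ in $B_R\cap\{x_n>MR^\beta r^{\beta-1}\}$, modulo polynomials of degree less than $N$, where
\begin{equation}\label{rhs}
\|\tilde h\|_{C^\theta(B_R)}\le C_R\big(\Theta^{-1}r^{m+\theta-\lambda}+r^{m+N-\lambda}\big)\to0 .
\end{equation}

\emph{The boundary layer.} Let $\rho_1=4^\beta Mr^{\beta-1}$. In $B_4$ we have $w=0$ for $x_n\le-\rho_1$. By minimality and (iii),
\[
[V^r]_r\le C\|V^r\|_r\le2C\|v\|_r\le2Cr^{\lambda-\beta+1}.
\]
Hence (ii) and \eqref{VQ} give $|w|\le C\Theta^{-1}r^{(\beta-1)p}$ in $B_4\cap\{x_n\le\rho_1\}$. On the support of $\phi w$ the function $t=x_n+2\rho_1$ is comparable to $d$. By \eqref{growth}, \eqref{rhs} and Lemma \ref{loc}, we may apply Lemma \ref{bar} to a fixed multiple of $\phi w$, with $\rho=3\rho_1$ and $\eta=C\Theta^{-1}$. The same argument applies to $w(R\,\cdot)$ and $L_{Rr}$ for any fixed $R\ge1$. Thus
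\begin{equation}\label{layer}
|w|\le C_R\,(\Theta^{-1}+d^{\,\delta})\,d^{\,p}\qquad\text{in }B_R .
\end{equation}

\emph{The limit.} By (c), a subsequence of $w$ converges locally uniformly in $\R^n_+$ to a function $w_\infty$, which we extend by zero. Let $\varphi\in C_0^\infty(\R^n_+)$ and $|\nu|\ge N$. The functions $L_r^t\partial^\nu\varphi$ converge pointwise to the corresponding function for the limit symbol. By (a) and (b) they are uniformly $O(\langle x\rangle^{-n-m-N})$. Hence \eqref{growth} and \eqref{rhs} show that $w_\infty$ is a half-space solution. By \eqref{growth} and \eqref{layer} it satisfies the hypotheses of Theorem \ref{liou}, with $\ell-1$ equal to the limit of $\lambda-\gamma_0$. It is therefore a combination of the limits of the $Q_\alpha$ with $|\alpha|\le k$.

Let $Q$ be the same combination formed with the current operator $L$. Then $Q\to w_\infty$ uniformly in $B_1$. By dilation invariance we can write $Q(\cdot/r)=\sum_{|\alpha|\le k}b_\alpha Q_\alpha$. Put $V'=\sum b_\alpha V_\alpha$. Since $[V']_r$ is bounded, \eqref{VQ} shows that $V'(r\,\cdot)\to w_\infty$ uniformly in $B_1$. Using \eqref{layer} near $x_n=0$, we conclude that
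\[
\frac{\|v-V^r-\Theta r^\lambda V'\|_r}{e(r)}=\sup_{B_1}d^{-p}\,|w-V'(r\,\cdot)|\to0 .
\]
This contradicts the definition of $e(r)$ and proves \eqref{claim}.

From \eqref{claim} and \eqref{dil} we get $[V^{2s}-V^s]_r\le C(r/s)^{\gamma_0+k+\varepsilon}s^\lambda$ for $s<r\le r_0$. Hence $V^s$ converges to some $V\in\mathcal V$ as $s\to0$, and $[V-V^r]_r\le Cr^\lambda$ for dyadic $r$. This gives the bound for the coefficients and the first estimate in \eqref{pointest}. Finally, $r^{-\lambda}(v-V)(r\,\cdot)$ satisfies \eqref{growth} and an equation whose right hand side is bounded in $C^\theta(B_2)$ modulo polynomials. The second estimate follows from Lemma \ref{loc} and (c).
\end{proof}

\subsection{The coefficients of the asymptotics}

We return to \eqref{dir} with an admissible $L$ and $g\in C^\beta(\R^{n-1})$. We assume $\beta-1\notin S$, which for $S=\N$ is no further restriction. A \emph{solution} is a bounded function $u$, continuous in $B_1$, which satisfies \eqref{dir} in the sense of distributions with $f\in C^\theta(B_1)$. We normalise $\|u\|_{L^\infty}+\|f\|_{C^\theta}\le1$. Let $Y=\{y:(y,g(y))\in B_1\}$. From now on we write
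\[
\gamma(y):=\gamma\big((y,g(y)),(-\nabla g(y),1)\big),
\]
and we evaluate $\gamma^*(y)$ and $\nabla_{\xi'}\gamma(y)$ at the same point. All estimates will be locally uniform in $Y$, and the constants depend on $g$ only through $\|g\|_{C^\beta}$.

For $y_0\in Y$ let $T_{y_0}g$ and $T_{y_0}\gamma$ be the Taylor polynomials of degree $\lfloor\beta\rfloor$ and $\lfloor\beta\rfloor-1$, respectively. Put $\tilde g=\psi(\cdot-y_0)T_{y_0}g$. The \emph{coordinates at} $y_0$ are given by the map
\[
x\mapsto\big(y_0+x',\ \tilde g(y_0+x')+x_n\big).
\]
As $y_0$ varies, the transformed operators form a bounded family, with $\gamma_0=\gamma(y_0)$. The boundary lies in $\{|x_n|\le M|x'|^\beta\}$, so every solution satisfies hypothesis (i) of Theorem \ref{point}. In these coordinates the exponent in \eqref{Vform} is $\tilde\gamma(y_0+x')$, where $\tilde\gamma$ is defined like $\gamma(y)$ with $\tilde g$ in place of $g$.

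A point of $\Omega$ with coordinates $x\in B_r$ has the form $(y,g(y)+t)$ with $|y-y_0|\le r$ and $t\le Crd_r(x)$. Since $\gamma$ is H\"older continuous and $rd_r\ge r^\beta$, we have
\begin{equation}\label{freeze}
t^{\gamma(y)}\le C(rd_r)^{\gamma_0}.
\end{equation}

For stable operators the following bound is contained in \cite{DRSV}.

\begin{prop}\label{base}
Every solution satisfies $|u(y,g(y)+t)|\le Ct^{\gamma(y)}$ for $t>0$.
\end{prop}

\begin{proof}
Suppose that $|u(y,g(y)+t)|\le Ct^{\mu\gamma(y)}$ for some $\mu\in[0,1]$. This is true for $\mu=0$. By \eqref{freeze}, $|u|\le C(rd_r)^{\mu\gamma_0}$ in $B_r$ in the coordinates at $y_0$. Hence hypotheses (ii) and (iii) of Theorem \ref{point} hold, up to a constant factor, whenever
\begin{equation}\label{range}
\lambda\le\mu\gamma_0+(\beta-1)(1-\gamma_0+\mu\gamma_0).
\end{equation}
Fix an irrational $\eta>0$ which is less than $\inf\gamma^*$ and $(\beta-1)\inf(1-\gamma)$. If $\mu\in\eta\N$ and $\mu<1$, the theorem applies with $\lambda=(\mu+\eta)\gamma_0<m$. On the axis $x'=0$ it gives the assumed bound with $\min\{\mu+\eta,1\}$ in place of $\mu$. After finitely many steps we reach $\mu=1$.
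\end{proof}

\begin{thm}\label{main1}
Let $u$ be a solution, and let $\theta\ge\beta-1-\gamma^*(y)$ on $Y$. Then, as $t\searrow0$,
\begin{equation}\label{exp}
u(y,g(y)+t)=\sum_{\sigma\in S,\ \sigma<\beta-1}\ \sum_{l\le2\sigma}c_{\sigma l}(y)\,t^{\gamma(y)+\sigma}\log^lt+O(t^{\gamma(y)+\beta-1}).
\end{equation}
The expansion may be differentiated $j$ times in $t$ for $j<m+\theta$, and $c_{\sigma l}\in C_{\mathrm{loc}}^{\beta-1-\sigma-\varepsilon}(Y)$ for all small $\varepsilon>0$. Moreover, for $y_0\in Y$ there is a polynomial $P_{y_0}$ of degree less than $\beta-1$, locally bounded in $y_0$, such that $c:=c_{00}$ satisfies
\begin{equation}\label{trace}
c(y)=P_{y_0}(y)+c(y_0)\,(\gamma-T_{y_0}\gamma)(y)\log\frac1{|y-y_0|}+O(|y-y_0|^{\beta-1}).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{range} with $\mu=1$, Theorem \ref{point} applies in the coordinates at $y_0$ with $\lambda=\gamma_0+\beta-1$. It gives
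\begin{equation}\label{uV}
\|u-V\|_r\le Cr^{\gamma_0+\beta-1},\qquad V=\sum\tilde c_{\sigma l}(y)\,x_n^{\tilde\gamma(y)+\sigma}\log^lx_n\quad(0<x_n\le1).
\end{equation}
Here $y=y_0+x'$, and the $\tilde c_{\sigma l}$ are smooth with uniform bounds. On the axis $x'=0$ this is \eqref{exp} at $y_0$, with $c_{\sigma l}(y_0)=\tilde c_{\sigma l}(y_0)$. The statement on derivatives follows from the second estimate in \eqref{pointest}.

Now let $r=|y-y_0|$ be small. We compare the expansions at $y_0$ and at $y$ on the segment
\[
X_t=(y,g(y)+t),\qquad r\le t\le2r .
\]
In the coordinates at $y_0$ the point $X_t$ is $(y-y_0,t+\Delta)$, and
\begin{equation}\label{Delta}
\Delta:=(g-\tilde g)(y)=O(r^\beta),\qquad(\gamma-\tilde\gamma)(y)=O(r^{\beta-1}).
\end{equation}
The quantities $t^{\gamma(y)}$, $t^{\tilde\gamma(y)}$ and $r^{\gamma_0}$ are comparable. By Lemma \ref{hom} we have $\partial_nV=O(r^{\gamma_0-1})$ for $|x'|\le r$ and $r/2\le x_n\le3r$. Hence the shift by $\Delta$ can be absorbed into the remainder, and \eqref{uV} gives
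\begin{equation}\label{from0}
t^{-\tilde\gamma(y)}u(X_t)=\sum_{\sigma<\beta-1}\sum_l\tilde c_{\sigma l}(y)\,t^\sigma\log^lt+O(r^{\beta-1}).
\end{equation}
On the other hand, $t^{(\gamma-\tilde\gamma)(y)}=1+(\gamma-\tilde\gamma)(y)\log r+O(r^{\beta-1})$. Thus \eqref{exp} at $y$ gives
\[
t^{-\tilde\gamma(y)}u(X_t)=\sum_{\sigma<\beta-1}\sum_lc_{\sigma l}(y)\,t^\sigma\log^lt+c(y)(\gamma-\tilde\gamma)(y)\log r+O(r^{\beta-1}).
\]

We subtract the two formulas and substitute $t=rs$. Since the functions $s^\sigma\log^ls$ are linearly independent on $[1,2]$, we obtain
\begin{align*}
c_{\sigma l}(y)&=\tilde c_{\sigma l}(y)+O\big(r^{\beta-1-\sigma}|\log r|^{2\sigma}\big)\qquad(\sigma>0),\\
c(y)&=\tilde c_{00}(y)+c(y)(\gamma-\tilde\gamma)(y)\log\tfrac1r+O(r^{\beta-1}).
\end{align*}
We now replace the $\tilde c_{\sigma l}$ by their Taylor polynomials at $y_0$. The regularity of the $c_{\sigma l}$ follows from Campanato's theorem \cite{Ca}: a function which is uniformly approximated by polynomials to a non-integer order $\mu$ at every point is of class $C^\mu$.

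In particular $c$ is H\"older continuous, so we may replace $c(y)$ by $c(y_0)$ in front of the logarithm. Finally $\tilde\gamma-T_{y_0}\gamma=O(r^{\lfloor\beta\rfloor})$ by \eqref{Delta}, and $\lfloor\beta\rfloor>\beta-1$. This proves \eqref{trace}.
\end{proof}

\begin{rem}
The boundary value of $u/d^{\gamma}$, with the Euclidean distance $d$, is $(1+|\nabla g|^2)^{\gamma/2}c$. The first factor is positive and of class $C^{\beta-1}$, so the choice of distance does not affect the regularity of the leading coefficient.
\end{rem}

\subsection{Quotients of solutions}

We write $c[u]$ for the leading coefficient of a solution $u$. The quotient of two such coefficients has one derivative more than Theorem \ref{main1} gives for each of them.

\begin{thm}\label{main2}
Let $u_1,u_2$ be solutions, and let $\theta\ge\beta-\gamma^*(y)$ on $Y$. On the open set where $c[u_2]\ne0$, the boundary value $\kappa=c[u_1]/c[u_2]$ of $u_1/u_2$ is locally of class $C^{\beta-\varepsilon}$ for all small $\varepsilon>0$. More precisely,
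\begin{equation}\label{quot}
\kappa(y)=P_{y_0}(y)-(\nabla\kappa\cdot\nabla_{\xi'}\gamma)(y_0)\,(g-T_{y_0}g)(y)\log\frac1{|y-y_0|}+O(|y-y_0|^\beta)
\end{equation}
with locally bounded polynomials $P_{y_0}$ of degree less than $\beta$. The constants also depend on a local lower bound for $|c[u_2]|$.
\end{thm}

\begin{proof}
Put $u^y:=u_1-\kappa(y)u_2$. This is a solution whose leading coefficient vanishes at $y$, and
\begin{equation}\label{ident}
u^{y_0}-u^y=\big(\kappa(y)-\kappa(y_0)\big)u_2 .
\end{equation}

\emph{Step 1.} We show that for every $\vartheta\in[0,1)$
\begin{equation}\label{Eth}
|u^y(y,g(y)+t)|\le Ct^{\gamma(y)+\vartheta},\qquad|\kappa(y)-\kappa(y_0)|\le C|y-y_0|^\vartheta .
\end{equation}
For $\vartheta=0$ this follows from Proposition \ref{base}. Assume \eqref{Eth} for some $\vartheta$. By \eqref{ident} and \eqref{freeze} we have
\begin{equation}\label{small}
|u^{y_0}|\le Cr^\vartheta(rd_r)^{\gamma_0}\qquad\text{in }B_r
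\end{equation}
in the coordinates at $y_0$. Hence, for every non-integer $\vartheta'\in(0,\vartheta+\beta-1]$, Theorem \ref{point} yields
\begin{equation}\label{uyV}
\|u^{y_0}-V\|_r\le Cr^{\gamma_0+\vartheta'},\qquad V=\sum_{1\le|\alpha|<\vartheta'}c_\alpha V_\alpha .
\end{equation}
The index $\alpha=0$ is absent because the leading coefficient vanishes at $y_0$.

If $\vartheta'<1$, then $V=0$, and we obtain the first estimate in \eqref{Eth} for $\vartheta'$. The second follows by evaluating \eqref{ident} at $X_r$, $r=|y-y_0|$, where $|u_2|$ is comparable to $r^{\gamma_0}$. Iteration proves \eqref{Eth} for all $\vartheta<1$, and hence \eqref{uyV} for all non-integer $\vartheta'\in(0,\beta)$.

\emph{Step 2.} Let $0<\vartheta\le1$ and $\vartheta'=\vartheta+\beta-1>1$. Assume that \eqref{uyV} holds at all base points and that $|\kappa(y)-\kappa(y_0)|\le C|y-y_0|^\vartheta$. We show that \eqref{quot} then holds with the remainder $O(r^{\vartheta'})$, where $r=|y-y_0|$.

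Let $\E$ be the span of the functions $t^\sigma\log^lt$ with $\sigma\in S$, $0<\sigma\le N+2$ and $l\le2N+5$. This finite-dimensional space is invariant under dilations and contains no non-zero constant. Therefore
\begin{equation}\label{const}
|b|\le C\sup_{r\le t\le2r}|b+E(t)|\qquad\text{for all }b\in\R,\ E\in\E .
\end{equation}
We evaluate the three terms of \eqref{ident} at $X_t$, divide by $t^{\tilde\gamma(y)}$, and compute modulo $\E$.

Let $\tilde c(y)$ be the coefficient of $x_n^{\tilde\gamma(y)}$ in the function $V$ from \eqref{uyV}. It is smooth, with $\tilde c(y_0)=0$ and $\partial_j\tilde c(y_0)=c_{e_j}/\Gamma(\gamma_0+1)$. By Lemma \ref{hom}, for $|x'|\le r$ and $r/2\le x_n\le3r$,
\[
\partial_nV=(\nabla\tilde c\cdot\nabla_{\xi'}\gamma)(y_0)\,x_n^{\gamma_0}\log r+O(r^{\gamma_0}).
\]
Here we used that the covector $(\xi',1)$ at the origin corresponds to $(\xi'-\nabla g(y_0),1)$ in the original coordinates. The mean value theorem for the shift $\Delta$ in \eqref{Delta} now gives
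\[
t^{-\tilde\gamma(y)}u^{y_0}(X_t)\equiv\tilde c(y)+(\nabla\tilde c\cdot\nabla_{\xi'}\gamma)(y_0)\,\Delta\log r+O(r^{\vartheta'}).
\]

Next, \eqref{uyV} at the base point $y$ gives $u^y(X_t)=t^{\gamma(y)}\big(E(t)+O(r^{\vartheta'})\big)$. By \eqref{Vform} both $E$ and $E\log t$ belong to $\E$, and by Lemma \ref{hom} we have $E=O(r|\log r|)$. Since
\[
t^{(\gamma-\tilde\gamma)(y)}=1+(\gamma-\tilde\gamma)(y)\log t+O(r^{2\beta-2}\log^2r),
\]
it follows that $t^{-\tilde\gamma(y)}u^y(X_t)\equiv O(r^{\vartheta'})$.

Finally, \eqref{from0} gives $t^{-\tilde\gamma(y)}u_2(X_t)\equiv\tilde b(y)+O(r^{\beta-1})$, where $\tilde b$ is smooth and $\tilde b(y_0)=c[u_2](y_0)\neq0$. In \eqref{ident} this term is multiplied by a constant of size $O(r^\vartheta)$. We apply \eqref{const} and divide by $\tilde b(y)$. The result is
\[
\kappa(y)=\kappa(y_0)+\frac{\tilde c(y)}{\tilde b(y)}+\frac{(\nabla\tilde c\cdot\nabla_{\xi'}\gamma)(y_0)}{\tilde b(y_0)}\,\Delta\log r+O(r^{\vartheta'}).
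\]
Since $\vartheta'>1$, it follows that $\nabla\kappa(y_0)=\nabla\tilde c(y_0)/\tilde b(y_0)$. Taylor expansion of $\tilde c/\tilde b$ gives the assertion of Step 2.

\emph{Step 3.} By Step 1, we may apply Step 2 with $\vartheta<1$ close to $1$. Hence $\kappa$ is of class $C^{\beta-\varepsilon}$, and in particular locally Lipschitz. It remains to prove \eqref{uyV} for $\vartheta'=\beta$, since Step 2 with $\vartheta=1$ then gives \eqref{quot}.

Take $V=\sum_{|\alpha|=1}c_\alpha V_\alpha$ from \eqref{uyV} with $1<\vartheta'<\min\{2,\beta\}$. We apply Theorem \ref{point} to $v=u^{y_0}-V$ with $\lambda=\gamma_0+\beta\le m+\theta$. Hypothesis (i) holds by Proposition \ref{sing}, and (iii) holds by \eqref{uyV}. For (ii) we need
\[
|v|\le Cr^{1+\beta\gamma_0}\qquad\text{in }B_r\cap\{x_n\le Mr^\beta\}.
\]
For $V$ this bound follows from Lemma \ref{hom}. For $u^{y_0}$ it follows from \eqref{ident}, the Lipschitz continuity of $\kappa$, and the first estimate in \eqref{Eth} with $\vartheta=1/\beta$. This completes the proof.
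\end{proof}

\begin{rem}
If $a_0$ is real, then $\gamma=m/2$, and \eqref{trace} and \eqref{quot} give $c\in C^{\beta-1}$ and $\kappa\in C^\beta$. This is the regularity of the boundary values in \cite{AR}. It holds in particular for $(-\Delta)^s+b(x)\cdot\nabla$ with any $s\in(1/2,1)$, rational or not.
\end{rem}

\subsection{Optimality}

\begin{thm}\label{main3}
Let $L$ be a stable operator \eqref{stable} whose symbol is not real. Let $\beta>1$ be a non-integer, and let $N$ be as large as we please. After a rotation, there are solutions $u_1,u_2$ of \eqref{dir}, with right hand sides in $C^N$ and $c[u_2](0)\ne0$, in each of the following situations.
\begin{itemize}
\item[(i)] We have $g=0$, and neither $u_1/d^\gamma$ nor $u_1/u_2$ is Lipschitz near $0$.
\item[(ii)] We have $g\in C^\beta$, and near $0$ the function $c[u_2]$ is not of class $C^{\beta-1}$ and $\kappa$ is not of class $C^\beta$.
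\end{itemize}
\end{thm}

\begin{proof}
Since $\gamma(-\xi)=m-\gamma(\xi)$ and $\gamma\not\equiv m/2$, the function $\gamma$ is not constant on the sphere. After a rotation we have $\nabla_{\xi'}\gamma(e_n)=\gamma'e_1$ with $\gamma'\ne0$.

For (i) we take $u_1=V_{e_1}$ and $u_2=V_0$. By Proposition \ref{sing} these are solutions with right hand sides $f_1,f_2\in C^N(\R^n)$. By Lemma \ref{hom},
\[
\frac{u_1}{u_2}(0,t)=\frac{\gamma'}{1+\gamma_0}\,t\log t+O(t),
\]
and the same holds for $u_1/d^\gamma$ up to a constant factor.

For (ii) choose a bounded smooth domain $\Omega_0\subset\R^n_+$ which agrees with $\R^n_+$ in a large ball containing the supports of $V_0$ and $V_{e_1}$. For small $\eta>0$ let $\Omega_\eta$ be obtained by replacing the flat part of the boundary by the graph of $g=\eta\,\psi(y)|y_1|^\beta$. The problem
\[
Lu_i^\eta=f_i\ \text{ in }\Omega_\eta,\qquad u_i^\eta=0\ \text{ outside }\Omega_\eta
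\]
has a weak solution by the Lax--Milgram lemma. Weak solutions with bounded right hand side in a bounded $C^{1,\alpha}$ domain are continuous on $\R^n$, see \cite{DRSV}.

At a positive maximum of such a solution $u$ we have $Lu\ge u\int_{|y|>R}K$, where $R$ is the diameter of the domain. This gives uniqueness, and a bound for $u_i^\eta$ which is independent of $\eta$. By Proposition \ref{base}, applied in finitely many charts, and by (c), the $u_i^\eta$ are equicontinuous. Uniqueness in $\Omega_0$ then shows that $u_1^\eta\to V_{e_1}$ and $u_2^\eta\to V_0$ uniformly as $\eta\to0$.

Since \eqref{exp} is uniform in $\eta$, the leading coefficients converge uniformly near $0$. By Theorem \ref{main2} their quotients are bounded in $C^{\beta-\varepsilon}$, so they converge in $C^1$ to $c[V_{e_1}]/c[V_0]=y_1$. We fix $\eta$ so small that $c[u_2^\eta](0)\ne0$ and $\partial_1\kappa(0)\ne0$.

Along the positive $y_1$-axis we have
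\[
g-T_0g=\eta\,y_1^\beta,\qquad\gamma-T_0\gamma=-\gamma'\eta\beta\,y_1^{\beta-1}(1+o(1))\qquad\text{as }y_1\searrow0 .
\]
Thus the logarithmic terms in \eqref{trace} and \eqref{quot} are asymptotic to non-zero multiples of $y_1^{\beta-1}\log y_1$ and $y_1^\beta\log y_1$. They cannot be written as a polynomial plus $O(y_1^{\beta-1})$ and $O(y_1^\beta)$, respectively. This proves (ii).
\end{proof}

\end{document}
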